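\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Optimal small ball probability estimates\\ in terms of width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Conj}{Conjecture}
\newtheorem{lem}{Lemma}

\def\er{{\mathbb R}}
\def\Pr{{\mathbf P}}
\def\Ex{{\mathbf E}}
\def\A{{\mathcal A}}
\def\Var{\operatorname{Var}}
\def\dv{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
Vershynin's cylinder conjecture is studied for sets of Gaussian measure at most $1/2$. It is proved that a symmetric convex set $K\subset\er^n$ with inradius at least $w$ and $\gamma_n(K)\le\min\{\gamma_k(wB_2^k),1/2\}$ satisfies
\[
\gamma_n(tK)\le C\gamma_k(twB_2^k)\quad\mbox{for }0\le t\le 1,
\]
with $C=1$ for $t\le t_0$. Here $C$ and $t_0>0$ are universal. The largest possible value of $\gamma_n(tK)$ is then found, up to a universal factor, for every inradius, every measure at most $1/2$ and every $t\le1$. The conjecture is shown to fail at every measure in $(1/2,1)$.
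\end{abstract}

\section{Introduction}

Let $K\subset\er^n$ be a symmetric convex set with inradius $w$ and standard Gaussian measure $\gamma_n(K)\le1/2$. Answering a question of Vershynin, Lata{\l}a and Oleszkiewicz \cite{LO2} showed that
\begin{equation}\label{old}
\gamma_n(tK)\le(2t)^{w^2/4}\gamma_n(K)\quad\mbox{for }0\le t\le1.
\end{equation}
They conjectured that for large $w$ any number below $1$ may replace $1/4$, if the constant $2$ is enlarged. Vershynin had also proposed an exact statement: the cylinder $wB_2^k\times\er^l$ maximizes $\gamma_n(tK)$ among sets with its inradius and its measure. This was disproved in \cite{LO2} by sets of measure close to $1$.

Later estimates replace $w^2$ by finer parameters of $K$; see \cite{KV,PV,PTV} and Mourtada's recent two-sided characterization \cite{M}. They control $\ln\gamma_n(tK)$ up to constant factors. Here we estimate $\gamma_n(tK)$ itself. For $\gamma_n(K)\le1/2$ we prove the cylinder conjecture exactly for $t\le t_0$ and up to a universal factor for all $t$, and we find the optimal form of (\ref{old}) up to a universal factor (Sections 2 and 3). The conjecture on the exponent is a by-product (Section 4). In Section 5 we show that the cylinder conjecture fails at each measure above $1/2$. The exact inequality for $t_0<t<1$ is not proved.

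We now fix notation and list the tools. The letters $c,C$ denote positive universal constants which may vary, $\asymp$ means equality up to such constants, and $\|\cdot\|$ is the Hilbert--Schmidt norm of a matrix. By $Z$ we denote a standard normal variable, by $\Phi$ its distribution function, and by $\Gamma_a$ a variable with density $u^{a-1}e^{-u}/\Gamma(a)$. The median of $\Gamma_a$ lies in $(a-1/3,a)$, see \cite{CR}. Put
\[
F_k(r)=\gamma_k(rB_2^k),\qquad \Delta_k(r)=F_k(r)-F_{k+2}(r)=\frac rkF_k'(r).
\]
The function $d_k(r)=rF_k'(r)/F_k(r)=k-\Ex(\chi_k^2\,|\,\chi_k\le r)$ decreases and lies in $[k-r^2,k]$. Thus for $t\le1$
\begin{equation}\label{chi1}
F_k(tr)/F_k(r)\ \mbox{ is nondecreasing in $r$ and is at least }t^k.
\end{equation}
Since $F_k'(r)$ is proportional to $r^{k-1}e^{-r^2/2}$, for $\rho\le r\le\sqrt{k+1}$ we have
\begin{equation}\label{chi2}
F_k'(\rho)\le eF_k'(r),\qquad F_k(r)\le ek\Delta_k(r),\qquad F_{k+1}(r)\asymp \frac r{\sqrt k}F_k(r).
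\end{equation}

Let $S$ be a symmetric convex set with $\gamma_n(S)=F_1(x)$. By the S-inequality \cite{LO1}, $\gamma_n(\tau S)\ge F_1(\tau x)$ for $\tau\ge1$, and the reverse holds for $\tau\le1$. By the B-inequality \cite{CFM}, $\ln\gamma_n(e^sS)$ is concave in $s$. By Ehrhard's inequality \cite{E}, $\Phi^{-1}(\gamma_n(g\le u))$ is concave in $u$ for convex $g$. We also use the classical theorems of Pr\'ekopa and Anderson.

\section{Main Results}

\begin{Th}\label{T1}
There are universal constants $C$ and $t_0>0$ with the following property. Let $k\ge1$ be an integer, and let $K\subset\er^n$ be a symmetric convex set with $wB_2^n\subset K$ and $\gamma_n(K)\le\min\{F_k(w),1/2\}$. Then
\begin{align}
\gamma_n(tK)&\le C\gamma_k(twB_2^k)&&\mbox{for }0\le t\le1,\label{main1}\\
\gamma_n(tK)&\le \gamma_k(twB_2^k)&&\mbox{for }0\le t\le t_0.\label{main2}
\end{align}
\end{Th}

For most pairs $(w,v)$ no cylinder has inradius $w$ and measure $v$. The next result covers all pairs. A set of inradius $w$ lies in a strip of width $2w$, so necessarily $v\le F_1(w)$.

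\begin{Th}\label{T2}
Let $w>0$ and $0<v\le\min\{F_1(w),1/2\}$. Let $m$ be the largest integer with $F_m(w)\ge v$, and let $\omega=(F_m(w)-v)/\Delta_m(w)\in[0,1)$. Then for $0<t\le1$
\[
\sup\gamma_n(tK)\asymp v\cdot\frac{F_m(tw)}{F_m(w)}\cdot\frac t{t+\omega},
\]
where the supremum is over all $n$ and all symmetric convex $K\subset\er^n$ with inradius $w$ and $\gamma_n(K)=v$.
\end{Th}

Thus the best exponent of $t$ is $m$ if $\omega=0$ and $m+1$ otherwise. The following statement is left open.

\begin{Conj}
Inequality (\ref{main2}) holds with $t_0=1$.
\end{Conj}

In the upper estimates we may take $K$ compact, since its closure is the product of a compact set and a subspace. Then $f=w\|\cdot\|_K$ is a norm with $f\le|\cdot|$. Throughout, $f$ denotes such a norm, $g=f^2/2$ and $F(r)=\gamma_n(f\le r)$. For $s\ge0$ we write $\lambda=e^s-1$ and set
\[
\Lambda(s)=\int e^{-\lambda g}d\gamma_n,\qquad d\mu_s=\frac{e^{-\lambda g}}{\Lambda(s)}\,d\gamma_n,
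\]
\[
\kappa(s)=e^s\int f^2d\mu_s,\qquad \ell_k(s)=\ln\Lambda(s)+\frac{ks}2.
\]
Then $\ell_k(0)=0$ and $\ell_k'=(k-\kappa)/2$. For the Euclidean norm on $\er^k$ we have $\kappa\equiv k$ and $\ell_k\equiv0$.

The first lemma says that $\kappa$ increases, and can do so slowly only near an integer. Its proof uses the $L^2$ method of \cite{CFM} and an $H^{-1}$ estimate as in \cite{BK}. Variance bounds along Gaussian tilts are also used for lower deviations in \cite{BM}.

\begin{lem}\label{L1}
The function $\kappa$ is nondecreasing. For each $s\ge1$ there is a subspace $E\subset\er^n$, with orthogonal projection $P_E$, such that
\[
|\kappa(s)-\operatorname{codim}E|\le52\kappa'(s),\qquad \dim E-\int|P_Ex|^2d\mu_s\le52\kappa'(s).
\]
\end{lem}

{\bf Proof.} Fix $s>0$ and let $\Ex$ denote integration against $\mu_s$. Assume first that $f$ is smooth away from $0$. The potential $V=|x|^2/2+\lambda g$ has bounded Hessian, and $D^2V\ge I+\lambda\nabla f\otimes\nabla f$. So $\mu_s$ satisfies the Poincar\'e inequality with constant $1$. The self-adjoint operator $\A=-\Delta+\ip{\nabla V}{\nabla}$ is invertible on functions of mean zero, and on its domain Bochner's formula holds:
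\begin{equation}\label{boch}
\Ex(\A h)^2=\Ex\|D^2h\|^2+\Ex\ip{D^2V\nabla h}{\nabla h}.
\end{equation}
We let $\A$ act on vector fields coordinatewise. Put
\[
a=\Ex\ip{\nabla g}{\A^{-1}\nabla g},\qquad b=e^{-s}\Ex f^2=e^{-2s}\kappa.
\]
For $h=\A^{-1}(g-\Ex g)$ we have $\Var g=\Ex(\A h)^2=\Ex\ip{\nabla g}{\nabla h}$. By the Cauchy--Schwarz inequality and $|\nabla f|\le1$,
\[
(\Var g)^2\le a\,\Ex\|D^2h\|^2,\qquad
(\Var g)^2\le\Ex f^2\,\Ex\ip{\nabla f}{\nabla h}^2\le b\,\Ex\ip{D^2V\nabla h}{\nabla h}.
\]
Now (\ref{boch}) gives $\Var g\le ab/(a+b)\le(a+b)/4$.

Let $W=x-\nabla g$, $U=\A^{-1}W$ and
\[
\delta_1=\Ex\ip W{\nabla g}=\Ex(f^2-|\nabla g|^2)\ge0,\qquad \delta_2=\Ex|W|^2-\Ex\ip WU\ge0.
\]
Since $\A x=x+\lambda\nabla g$, we have $e^s\nabla g=\A x-W$. Therefore
\[
e^{2s}a=\Ex\ip{\A x}x-2\Ex\ip xW+\Ex\ip WU=\Ex(\lambda f^2+|\nabla g|^2)-\delta_2=\kappa-\delta_1-\delta_2.
\]
It follows that $\kappa'=\kappa-2e^{2s}\Var g\ge(\delta_1+\delta_2)/2$.

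Put $\vartheta=1-e^{-s}$. Choose coordinates in which $\Ex\, x\otimes x$ is diagonal, with entries $1-\vartheta p_i$. The Poincar\'e inequality gives $p_i\ge0$. From $\Ex\nabla V\otimes x=I$ we get $\Ex\nabla g\otimes x=e^{-s}\operatorname{diag}(p_i)$. Hence $\sum p_i=\kappa$ and
\[
\Ex DU=\Ex\, U\otimes\A x=\Ex\, W\otimes x=\operatorname{diag}(1-p_i).
\]
We have $\Ex\|DU\|^2=\Ex|W|^2-\delta_2$, so (\ref{boch}) yields $\Ex\|D^2U\|^2\le\delta_2$. By the Poincar\'e inequality for $DU$,
\[
Q:=\Ex|W|^2-\sum(1-p_i)^2\le2\delta_2.
\]
On the other hand $\Ex W_i^2\ge(1-p_i)^2/(1-\vartheta p_i)$ by Cauchy--Schwarz, so $Q\ge\vartheta\sum p_i(1-p_i)^2$. Finally $\delta_1=\sum(1-p_i)-\Ex|W|^2$, that is, $\sum p_i(1-p_i)=\delta_1+Q$. Thus
\[
0\le\sum p_i(1-p_i)\le4\kappa',\qquad \vartheta\sum p_i(1-p_i)^2\le4\kappa'.
\]
These inequalities pass to nonsmooth $f$ by approximation.

For $s\ge1$ we have $\vartheta\ge1/2$. Let $E$ be spanned by the coordinate vectors with $p_i\le1/2$. Both assertions follow by summing the elementary inequalities
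\[
|p-{\bf 1}_{\{p>1/2\}}+p(1-p)|\le6p(1-p)^2,\qquad p{\bf 1}_{\{p\le1/2\}}\le4p(1-p)^2,
\]
which hold for $p\ge0$.\hfill$\Box$

\begin{lem}\label{L2}
Let $k$ be an integer.

(a) If $\kappa(s_1)\ge k-2/3$, then for $s\ge s_1$
\[
k-\kappa(s)\le Ce^{-c(s-s_1)},\qquad \ell_k(s)\le\ell_k(s_1)+C(k-\kappa(s_1))_+.
\]

(b) If $\kappa(s_1)\le k+1/3$, then $\ell_k(s_1)\ge-C$.
\end{lem}

{\bf Proof.} If $s\ge1$ and $|\kappa-k|\le2/3$, then $\kappa'\ge|\kappa-k|/104$ by Lemma \ref{L1}. So in (a) the function $(k-\kappa)_+$ decays exponentially as $s$ increases from $s_1$, and in (b) the function $(\kappa-k)_+$ decays exponentially as $s$ decreases from $s_1$. On $[0,1]$ monotonicity suffices. It remains to integrate $\ell_k'=(k-\kappa)/2$.\hfill$\Box$

\medskip

The hypothesis of Theorem \ref{T1} reads
\begin{equation}\label{hyp}
F(w)\le\min\{F_k(w),1/2\}.
\end{equation}
Put $\lambda_0=F'(w)/(wF(w))$ and $s_0=\ln(1+\lambda_0)$. By the B-inequality
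\begin{equation}\label{B}
F(tw)\le t^{\lambda_0w^2}F(w)\quad\mbox{for all }t>0.
\end{equation}

\begin{lem}\label{L3}
If (\ref{hyp}) holds, then $\kappa(s)\ge k-2/3$ and $\ell_k(s)\le C$ for all $s\ge s_0$.
\end{lem}

{\bf Proof.} Let $a=k/2$, $\alpha=a-1/3$, $u_0=w^2/2$ and
\[
I_\alpha(u)=\sup_{\lambda\ge0}\big(\alpha\ln(1+\lambda)-\lambda u\big).
\]
We first check a normal bound of the kind studied in \cite{AD}:
\begin{equation}\label{gam}
\Pr(\Gamma_a\le u)\le\Phi\big(-\sqrt{2I_\alpha(u)}\big)\quad\mbox{for }0<u\le\alpha.
\end{equation}
With $x=1-u/\alpha$ we have $I_\alpha(u)=\alpha x^2Q(x)$, where $Q(x)=\sum_{j\ge0}x^j/(j+2)$. The derivative of the left side of (\ref{gam}) divided by that of the right side is a constant multiple of $(1-x)^{1/3}Q(x)^{1/2}$. This increases in $u$, because
\[
(1-x)Q'(x)=\sum_{j\ge0}\frac{2x^j}{(j+2)(j+3)}\le\frac23Q(x).
\]
Both sides vanish at $0$, so their ratio also increases. At $u=\alpha$ it is at most $1$ by the bound on the median. This proves (\ref{gam}).

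Write $F(w)=\Phi(-z)$. By (\ref{hyp}) and (\ref{gam}), $z\ge0$ and $z^2/2\ge I_\alpha(u_0)$. As in \cite{PV}, we take the tangent line at $u_0$ in Ehrhard's inequality. It shows that $g$ stochastically dominates $u_0+\sigma(Z+z)$, where $\sigma=\Phi'(z)/(\lambda_0\Phi(-z))$. For $\lambda_1=z/\sigma\le\lambda_0$ and $s_1=\ln(1+\lambda_1)$ we obtain
\begin{equation}\label{tang}
\ln\Lambda(s_1)\le-\lambda_1u_0-z^2/2\le-\lambda_1u_0-I_\alpha(u_0)\le-\alpha s_1.
\end{equation}
If $z>0$, this and the monotonicity of $\kappa$ give $\kappa(s_1)\ge2\alpha$. If $z=0$, then $s_1=0$ and $\kappa(0)\ge2u_0\ge2\alpha$. The first assertion follows.

By Lemma \ref{L2}(a) it remains to bound $\ell_k$ at $s_1$ or at $s_0$. If $u_0\ge a/2$, then (\ref{tang}) gives $\ell_k(s_1)\le I_a(u_0)-I_\alpha(u_0)\le\frac13\ln2$. If $u_0<a/2$, then $F(w)\le2u_0^ae^{-u_0}/\Gamma(a+1)$. With $y=\lambda_0u_0$, integration of (\ref{B}) gives $\Lambda(s_0)\le F(w)\Gamma(y+1)y^{-y}$. So for $x=u_0+y$ Stirling's formula yields
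\[
e^{\ell_k(s_0)}\le C\sqrt{1+x}\,x^ae^{-x}/\Gamma(a+1)\le C.\eqno\Box
\]

\begin{lem}\label{L4}
For every integer $k\ge1$ and every $r>0$ there is $s=s_k(r)>0$ such that $e^s\ge k/(2r^2)$ and

(i) $F_k(\rho)e^{-\lambda\rho^2/2}\le CF_k(r)e^{-\lambda r^2/2}$ for all $\rho>0$;

(ii) if $\kappa(s)\ge k-2/3$, then $F(r)\le Ce^{\ell_k(s)}F_k(r)$.
\end{lem}

{\bf Proof.} Let $a=k/2$ and $u=r^2/2$. Define $\lambda>0$ and $\sigma$ by
\[
u=\frac{a-\sqrt a/2}{1+\lambda}+\frac1{2\lambda},\qquad \sigma=\frac{\sqrt a}{1+\lambda}+\frac1\lambda.
\]
Then $(1+\lambda)u\ge a/2$, which is the bound on $e^s$. The sum $\Gamma_a/(1+\lambda)+\Gamma_1/\lambda$ of independent variables has the log-concave density
\[
q(x)=\lambda e^{as}e^{-\lambda x}\Pr(\Gamma_a\le x).
\]
Its mass to the left of $u$ is at least $\Pr(\Gamma_a\le a-\sqrt a/2)\Pr(\Gamma_1\le1/2)\ge c$. Its mass to the right is at least $\Pr(\Gamma_a\ge a)\Pr(\Gamma_1\ge1)\ge c$. The hazard rates of a log-concave law are monotone, so $q(u)\ge c\max q$. This is (i). The variance is at most $\sigma^2$, so also $q(u)\ge c/\sigma$.

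The density $p(x)=\lambda e^{-\lambda x}\gamma_n(g\le x)/\Lambda(s)$ is log-concave too. Under the hypothesis of (ii), a variable $X$ with this density satisfies
\[
\Ex X=\frac{\kappa(s)}{2(1+\lambda)}+\frac1\lambda\ge u+\frac\sigma2-\frac1{3(1+\lambda)}\ge u+\frac\sigma6.
\]
Since its hazard rate increases, $\Ex X-u\le\Ex(X-u\,|\,X>u)\le1/p(u)$. Hence $p(u)\le6/\sigma\le Cq(u)$, which is (ii).\hfill$\Box$

\medskip

The last ingredient is proved in Section 3, using only Lemmas \ref{L1}--\ref{L4} from this section.

\begin{Prop}\label{P}
For every $c_1\in(0,1)$ there are $t_0,C>0$ with the following property. Suppose that (\ref{hyp}) holds with $k=m$, that $w^2\le m+1$, and that $F(r)\ge c_1F_m(r)$ for some $r=tw$ with $0<t\le t_0$. Then

(a) $F(w)\ge F_m(w)-Ct\Delta_m(w)$;

(b) if $m\ge2$, then $F(r)\le F_m(r)$.
\end{Prop}

{\bf Proof of Theorem \ref{T1}.} Let $0<r\le w$ and $s=s_k(r)$. If $s\ge s_0$, then $F(r)\le CF_k(r)$ by Lemmas \ref{L3} and \ref{L4}(ii). If $s<s_0$, the log-concave function $\gamma_n(g\le u)e^{-\lambda u}$ increases on $[0,w^2/2]$. Then by Lemma \ref{L4}(i)
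\[
F(r)e^{-\lambda r^2/2}\le F_k(w)e^{-\lambda w^2/2}\le CF_k(r)e^{-\lambda r^2/2}.
\]
This proves (\ref{main1}). For (\ref{main2}) we may decrease $w$ so that $\gamma_n(K)=F_k(w)\le1/2$. Then $w^2<k$. Apply the S-inequality if $k=1$, and Proposition \ref{P}(b) with $c_1=1/2$ if $k\ge2$.\hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{T2}.} Since $F_{m+1}(w)<1/2$, we have $w^2<m+1$.

{\em Upper bound.} We claim that for any $m\ge1$, $w^2\le m+1$ and $\omega\in(0,1]$, the condition $F(w)\le\min\{F_m(w)-\omega\Delta_m(w),1/2\}$ implies
\begin{equation}\label{claim}
F(tw)\le C\frac t\omega F_m(tw)\quad\mbox{for }t\le1.
\end{equation}
Fix a small universal $c_1$. By Proposition \ref{P}(a) there is a universal $c\le1$ such that $F(r)<c_1F_m(r)$ for all $0<r\le r_1:=c\,\omega w$. Let $e^{s_1}=2(m+1)/r_1^2$. If $\kappa(s_1)\le m+1/3$, then $\mu_{s_1}(f\le r_1)\ge1/2$ by Markov's inequality, whence
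\[
\Lambda(s_1)\le2\int_{\{f\le r_1\}}e^{-(e^{s_1}-1)g}d\gamma_n\le2c_1e^{-ms_1/2}.
\]
For small $c_1$ this contradicts Lemma \ref{L2}(b). So $\kappa(s_1)>(m+1)-2/3$.

If $s_0>s_1$, then $\lambda_0w^2\ge m+1$, and (\ref{claim}) follows from (\ref{B}) and (\ref{chi1}). If $s_0\le s_1$, then Lemmas \ref{L3} and \ref{L2}(a) give $\ell_{m+1}(s)\le s_1/2+C$ for $s\ge s_1$. For $r\le r_1/2$ we have $s_{m+1}(r)\ge s_1$. So by Lemma \ref{L4}(ii) and (\ref{chi2}),
\[
F(r)\le Ce^{s_1/2}F_{m+1}(r)\le C\frac r{r_1}F_m(r).
\]
For $r>r_1/2$ we use (\ref{main1}). This proves (\ref{claim}).

Now let $K$ be as in the theorem. Applying (\ref{main1}) with the radius $w'\le w$ for which $F_m(w')=v$, and then (\ref{chi1}), we get $\gamma_n(tK)\le CvF_m(tw)/F_m(w)$. For $\omega>0$ we must gain the factor $t/\omega$. If $v\ge F_m(w)/2$, this is (\ref{claim}). Otherwise choose $w'<w$ with $F_m(w')=2v$. As $\Delta_m\le F_m$, we may apply (\ref{claim}) with $w'$ and $1/2$ in place of $w$ and $\omega$, and use (\ref{chi1}) again.

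{\em Lower bound.} For $0<a\le1$ let $K_a\subset\er^m\times\er$ be the convex hull of $wB_2^{m+1}$ and the points $(0,\pm w/a)$, and let $K_0=wB_2^m\times\er$. These sets have inradius $w$. By continuity we may choose $a$ with $\gamma_{m+1}(K_a)=v$. Put $p=am/w$ and $\alpha=\frac14\min\{a,w/m\}$. Then
\[
\{|x|+a|y|\le w\}\subset K_a\subset K_0\cap\{\sqrt{1-\alpha^2}\,|x|+\alpha|y|\le w\}.
\]
Points of $K_a$ with $|y|\ge1$ have $|x|\le(w-\alpha)(1+\alpha^2)\le w-\alpha/2$. Hence $F_m(w)-v\ge c\alpha F_m'(w)$, that is, $\min\{p,1\}\le C\omega$. The first inclusion and (\ref{chi1}) give
\[
\gamma_{m+1}(tK_a)\ge\Pr\Big(a|Z|\le\frac{tw}{2m}\Big)F_m\Big(tw-\frac{tw}{2m}\Big)\ge\frac{ct}{t+p}F_m(tw).
\]
This suffices if $p\le1$. If $p>1$, then $\omega\ge c$. Since $K_a\supset wB_2^{m+1}$, (\ref{chi2}) gives
\[
\frac{\gamma_{m+1}(tK_a)}v=\frac{t^{m+1}}v\int_{K_a}e^{(1-t^2)|x|^2/2}d\gamma_{m+1}\ge\frac{F_{m+1}(tw)}{F_{m+1}(w)}\ge ct\frac{F_m(tw)}{F_m(w)}.\eqno\Box
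\]

\section{Rigidity of cylinders}

In this section we assume the hypotheses of Proposition \ref{P}. Constants may depend on $c_1$ but not on $t_0$, which is taken sufficiently small.

The plan is as follows. We find an $m$-dimensional central section of $\{f\le r\}$ whose volume is comparable to that of $rB_2^m$. Most parallel sections are then nearly translates of it, and the translation is nearly linear. After a rotation, their deficit at the scale $w$ is smaller by a factor $t$ than at the scale $r$. All estimates are free of the dimension.

For an $m$-dimensional subspace $H$ let $\theta$ be uniform on its unit sphere, and put
\[
\beta(H)=\ln\frac{\operatorname{vol}(\{f\le1\}\cap H)}{\operatorname{vol}(B_2^m)}=\ln\Ex f(\theta)^{-m}\ge0.
\]
A superscript $H$ refers to the restriction of $f$ to $H$. Note that $\ell_m^H(s)\to\beta(H)$ as $s\to\infty$.

\begin{lem}\label{L5}
There is an $m$-dimensional subspace $H$ with $\beta(H)\le C$.
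\end{lem}

{\bf Proof.} By (\ref{chi1}), $F(r)\ge c_1t^mF(w)$. For $t\le c_1$, (\ref{B}) then gives $\lambda_0w^2\le m+1$, so $e^{s_0}\le4m/w^2$. With $s_1=s_m(r)$, the number $T=s_1-s_0\ge-\ln(8t^2)$ is therefore as large as we wish. By Lemmas \ref{L3} and \ref{L4}(ii), $\ell_m\le C$ on $[s_0,s_1]$ and $\ell_m(s_1)\ge-C$.

On the middle third of $[s_0,s_1]$ we get $\kappa\le m+C/T$ by monotonicity, and $\kappa\ge m-C/T$ by Lemma \ref{L2}(a). So $\kappa'(s)\le C/T^2$ at some $s\ge T/3$ in this third. The subspace $E$ of Lemma \ref{L1} then has codimension $m$. Let $H=E^\perp$ and
\[
h(y)=\frac1{\Lambda^H(s)}\int_He^{-\lambda g(x+y)}d\gamma_H(x),\qquad y\in E.
\]
This function is even and log-concave, and $h(0)=1$. By Lemma \ref{L1},
\begin{equation}\label{J}
J:=\int(\dim E-|y|^2)h\,d\gamma_E\le\frac C{T^2}\int h\,d\gamma_E.
\end{equation}
Log-concavity gives $J=-\int\ip y{\nabla h}d\gamma_E\ge\int h\ln(1/h)d\gamma_E$. Suppose that $\gamma_E(h\ge1/4)\le1/2$. Then by the S-inequality also
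\[
J=\int_0^1\frac d{d\tau}\Big|_{\tau=1}\gamma_E(\tau\{h\ge p\})\,dp\ge c\int(h-1/4)_+d\gamma_E.
\]
Adding the two bounds gives $J\ge c\int h\,d\gamma_E$, contrary to (\ref{J}).

Hence $\Lambda(s)/\Lambda^H(s)=\int h\,d\gamma_E\ge1/8$, and so $\ell_m^H(s)\le C$. Since $\ell_m^H(s)\ge s(m-\kappa^H(s))/2$ and $s$ is large, $\kappa^H(s)\ge m-2/3$. Lemma \ref{L2}(a) now gives $\beta(H)\le C$.\hfill$\Box$

\medskip

{\bf Proof of Proposition \ref{P} for $m=1$.} Let the unit vector $\theta$ maximize $f$. By Lemma \ref{L5}, $\sigma=f(\theta)\ge c$, and by maximality $f(x)\ge\sigma|\ip x\theta|$. So $f(x)\le r$ implies $|\ip x\theta|\le r/\sigma$ and $f(P_{\theta^\perp}x)\le2r$. For a standard Gaussian vector $Y$ in $\theta^\perp$ we get $\Pr(f(Y)\le2r)\ge c_1\sigma$. The S-inequality gives $\Ex f(Y)\le Cr$. Thus
\[
F(w)\ge\Pr(|Z|+f(Y)\le w)\ge F_1(w)-Cr\ge F_1(w)-Ct\Delta_1(w).\eqno\Box
\]

From now on $m\ge2$. For a unit vector $\theta$ and $z\in\er^n$ let
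\[
\eta(\theta,z)=m(f(\theta+z)-1).
\]
For unit vectors $\theta,\theta'$ we have $|2\theta-\theta'|\le1+|\theta-\theta'|^2$. So by the triangle inequality
\begin{equation}\label{two}
\eta(\theta,z/2)\le\tfrac12\eta(\theta',z)+\tfrac m2|\theta-\theta'|^2.
\end{equation}
Given $H$, with $\theta$ uniform on its sphere, put
\[
u=-\eta(\theta,0)\ge0,\qquad \bar u=\Ex u,\qquad R(z)=\Ex\eta(\theta,z)+\bar u.
\]
The function $R$ is even and convex, and $R(0)=0$. By Jensen's inequality
\begin{equation}\label{R}
R(z)\le m|z|^2/2+\bar u,\qquad f(z)\le1+R(z)/m.
\end{equation}

\begin{lem}\label{L6}
For every $m$-dimensional subspace $H$, with $\beta=\beta(H)$:

(i) $c\min\{\beta,1\}\le\bar u\le\beta$;

(ii) $\Var\eta(\theta,z)\le4(R(2z)+\bar u)$ for all $z\in\er^n$;

(iii) if $z\in H$ and $R(z)+\beta\le M$, then $m|z|^2\le C_M(R(z)+\beta)$.
\end{lem}

{\bf Proof.} (i) We have $e^\beta\ge\Ex e^u\ge e^{\bar u}$. Moreover $m-\kappa^H(0)=m\Ex(1-f(\theta)^2)\le2\bar u$. So if $\bar u\le1/3$, Lemma \ref{L2}(a) gives $\beta\le C\bar u$.

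(ii) We may assume that $f$ is smooth away from $0$. Let $D=\ip{\nabla f(\theta+z)}\theta$. The spherical gradient of $f(\theta+z)$ has squared length at most $1-D^2\le2(1-D)$. By convexity, $D\ge2f(\theta+z)-f(\theta+2z)$, so $m\Ex(1-D)\le R(2z)+\bar u$. Apply the Poincar\'e inequality on the sphere, whose constant is $1/(m-1)\le2/m$.

(iii) By (i) and (ii), $\Ex|\eta(\theta,z/2)|\le C_M\sqrt{R(z)+\beta}$. The function $\eta(\theta,\cdot)_+$ is convex and vanishes at $0$. So for a large $N=N(M)$ the vector $z'=z/N$ satisfies
\[
f(z')\le1/2,\qquad p:=\Ex\eta(\theta,z')_+\le\min\{1/4,\sqrt{R(z)+\beta}\}.
\]
By convexity $f(\rho\theta+z')\le1$ for $0\le\rho\le(1+2\eta(\theta,z')_+/m)^{-1}$. Hence $\{f\le1\}$ contains a proportion at least $1-2p$ of the unit ball of $H$ centered at $z'$. The same holds for any center in $[0,z']$.

Put $h=\sqrt m|z'|$. Consider a slab of width $4/\sqrt m$, orthogonal to $z'$ and centered on $[0,z']$. By Chebyshev's inequality it meets $\{f\le1\}\cap H$ in volume at least $(3/4-2p)\operatorname{vol}(B_2^m)$. Counting disjoint slabs gives $h\le16e^\beta$. The half-space $\{\ip x{z'}\ge0\}$ gives in the same way
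\[
e^\beta/2\ge1/2+c\min\{h,1\}-2p.
\]
Together these yield $h\le C_M(\beta+p)$.\hfill$\Box$

\medskip

Now choose $H$ {\em minimizing} $\beta(H)$. Let $\beta=\beta(H)\le C$ and $E=H^\perp$. For $y\in E$ put
\[
A_y=\{x\in H\colon f(x+y)\le r\},\qquad \zeta(y)=\ln\frac{\gamma_H(A_0)}{\gamma_H(A_y)}.
\]
The function $\zeta\colon E\to[0,\infty]$ is even, convex and lower semicontinuous. Since $A_0$ contains the centered ball of radius $r$,
\begin{equation}\label{A0}
F(r)\le\gamma_H(A_0)\le e^\beta F_m(r).
\end{equation}
The next proof combines the remainder in a transport inequality with a Poincar\'e inequality, an idea taken from \cite{FMP,C}.

\begin{lem}\label{L7}
There is $c_0>0$ such that, whenever $\zeta(y)\le c_0$, some $b\in H$ satisfies
\[
|b|^2\le C\zeta(y),\qquad R\Big(\frac{b+y}{4r}\Big)\le C\zeta(y)+\beta.
\]
\end{lem}

{\bf Proof.} Write $\zeta=\zeta(y)$. Let $\nu_0,\nu_y,\nu$ be $\gamma_H$ conditioned on $A_0$, on $A_y$ and on the ball of radius $r$. Let $x+\xi(x)$ be the Brenier map from $\nu_0$ to $\nu_y$. It is the gradient of a convex function, and it is smooth inside $A_0$ and continuous up to the boundary \cite{Ca}. If $e_i>-1$ are the eigenvalues of $D\xi$, the change of variables formula reads
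\begin{equation}\label{MA}
\dv\xi-\ip x\xi=\sum(e_i-\ln(1+e_i))+\tfrac12|\xi|^2-\zeta.
\end{equation}
For $0<\tau<1$ the map $x+\tau\xi$ sends $A_0$ injectively into $A_{\tau y}$, whose measure is at most that of $A_0$. By Jensen's inequality
\[
\int\big(\ln\det(I+\tau D\xi)-\tau\ip x\xi-\tau^2|\xi|^2/2\big)d\nu_0\le0.
\]
Divide by $\tau$ and let $\tau\downarrow0$. By monotone convergence the $\nu_0$-integral of (\ref{MA}) is nonpositive.

Let $N(x)=\sqrt{1+x^2}-1$. This function is convex, $N(\sqrt x)$ is concave, and $N'(x)x'\le N(x)+N(x')$ for $x,x'\ge0$. Also $\sum(e_i-\ln(1+e_i))\ge cN(\|D\xi\|)$. As $\nu\le e^\beta\nu_0$, we obtain
\[
\int\big(N(\|D\xi\|)+|\xi|^2\big)d\nu\le C\zeta.
\]
Put $b=\int\xi\,d\nu$, so that $|b|^2\le C\zeta$, and let $v=\sqrt m(\xi-b)/r$.

The measure $\nu$ is the image of $\gamma_H$ under the radial map whose profile $\rho$ solves $F_m(\rho(x))=F_m(r)F_m(x)$. Here $x\rho'/\rho=d_m(x)/d_m(\rho)\le1$, so the Lipschitz constant of this map is $\rho'(0)=F_m(r)^{1/m}\le Cr/\sqrt m$. The Maurey--Pisier inequality \cite{P} states that
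\[
\Ex\Psi(h(G)-\Ex h(G))\le\Ex\Psi(\tfrac\pi2Dh(G)G')
\]
for convex $\Psi$, vector-valued $h$ and independent standard Gaussian $G,G'$. We apply it with $\Psi=N(|\cdot|)$ to the composition of $v$ with the radial map. By the concavity of $N(\sqrt x)$ it gives $\int N(|v|)d\nu\le C\zeta$.

For a vector field $X$ the divergence theorem says
\begin{equation}\label{div}
d_m(r)\,\Ex\ip\theta{X(r\theta)}=r\int(\dv X-\ip xX)\,d\nu,
\end{equation}
and $d_m(r)\ge m/2$ for small $t_0$. For $X=N(|v|)x$ we have $\dv X\le mN(|v|)+\sqrt mN'(|v|)\|D\xi\|$. Hence
\begin{equation}\label{trace}
\Ex N(|v(r\theta)|)\le C\zeta.
\end{equation}
Next let $\chi=\min\{1,(2-|v|)_+\}$ and $X=\chi\cdot(\xi-b)$. By (\ref{MA}),
\[
\dv X-\ip xX\ge-\zeta+\chi\ip xb-2\|D\xi\|{\bf 1}_{\{|v|\ge1\}}.
\]
The last term is at most $CN(|v|)+CN(\|D\xi\|)$ in absolute value. Moreover
\[
\Big|\int\chi\ip xb\,d\nu\Big|=\Big|\int(1-\chi)\ip xb\,d\nu\Big|\le|b|\,\nu(|v|\ge1)^{1/2}\le C\zeta.
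\]
So (\ref{div}) gives $\sqrt m\,\Ex\chi\ip\theta v\ge-C\zeta$, where $\chi$ and $v$ are from now on evaluated at $r\theta$.

Let $z=(b+y)/(2r)$. Since $r\theta+\xi(r\theta)\in A_y$, we have $f(2r\theta+b+y)\le r+r|\theta-v/\sqrt m|$. Thus
\[
\eta(\theta,z)\le-\tfrac12\sqrt m\ip\theta v+\tfrac14|v|^2.
\]
With (\ref{trace}) this gives $\Ex\chi\eta(\theta,z)\le C\zeta$ and $\Ex\chi\ge1-C\zeta\ge1/2$, if $c_0$ is small.

Let $\theta'$ have density $\chi/\Ex\chi$ on the sphere. Its relative entropy is at most $C\zeta$. By Talagrand's inequality on $S^{m-1}$, that is $W_2^2\le\frac2{m-1}\operatorname{Ent}$ (see \cite{OV}), there is a coupling with $m\Ex|\theta-\theta'|^2\le C\zeta$. Now (\ref{two}) gives $R(z/2)\le C\zeta+\bar u$.\hfill$\Box$

\medskip

Put $\delta=(1-F(r)/F_m(r))_+$ and $\varepsilon=\beta+\delta\le C$.

\begin{lem}\label{L8}
There is an $m$-dimensional subspace $H'$, with associated $\bar u'$ and $R'$, such that $c\beta\le\bar u'\le C\varepsilon$ and a standard Gaussian vector $Y'$ in $(H')^\perp$ satisfies
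\[
\Ex\min\Big\{R'\Big(\frac{Y'}{16r\tau}\Big),1\Big\}\le\frac{C\varepsilon}\tau\quad\mbox{for all }\tau\ge1.
\]
\end{lem}

{\bf Proof.} Let $Y$ be standard Gaussian in $E$. Put $S=\{\zeta\le c_0\}$ and $a(y)=\max\{1,\|y\|_S\}$. By (\ref{A0}),
\[
\Ex e^{-\zeta(Y)}\ge e^{-\beta}\max\{c_1,1-\delta\}.
\]
Hence $\Ex\min\{\zeta(Y),c_0\}\le C\varepsilon$ and $\Pr(Y\notin S)\le C\varepsilon$. By convexity of $\zeta$ also $\Pr(Y\in CS)\ge c$. Apply the S-inequality to $S$ if $\Pr(Y\notin S)\le1/2$, and to $CS$ otherwise, in which case $\varepsilon\ge c$. In both cases
\begin{equation}\label{tail}
\Pr(a(Y)>\tau)\le C\varepsilon e^{-c\tau^2}\quad\mbox{for }\tau\ge1.
\end{equation}

For $y\in S$ let $b(y)$ be the shortest vector satisfying Lemma \ref{L7}. For other $y$ put $b(y)=a(y)b(y/a(y))$. The function $\phi=C\min\{\zeta,c_0\}+\beta$ is bounded by $C$, it has $\Ex\phi(Y)\le C\varepsilon$, and
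\begin{equation}\label{b}
R\Big(\frac{b(y)+y}{4ra(y)}\Big)\le\phi(y),\qquad \Ex|b(Y)|^2\le C\Ex a(Y)^2\phi(Y)\le C\varepsilon.
\end{equation}

Let $Y_1,Y_2$ be independent copies of $Y$, and put $Y_3=-(Y_1+Y_2)/\sqrt2$, $a_*=\max_ia(Y_i)$ and
\[
z=b(Y_1)+b(Y_2)+\sqrt2\,b(Y_3)\in H.
\]
By (\ref{b}) and convexity, $R(z/(16ra_*))\le\sum_i\phi(Y_i)$. Lemma \ref{L6}(iii) and (\ref{tail}) give $m\Ex|z|^2\le C\varepsilon r^2$. If $b=\sum_jb_j$ is the Hermite expansion by degrees, then
\[
\Ex(z\,|\,Y_3)=\sum_j\big(\sqrt2+2(-1/\sqrt2)^j\big)b_j(Y_3).
\]
The coefficients with $j\ne1$ are at least $1/\sqrt2$. So the linear map $L=b_1\colon E\to H$ satisfies
\[
m\Ex|b(Y)-LY|^2\le C\varepsilon r^2,\qquad \|L\|^2\le\Ex|b(Y)|^2\le C\varepsilon.
\]

Let $H'$ be the orthogonal complement of $\{y+Ly\colon y\in E\}$. The angles between $H$ and $H'$ are the arctangents of the singular values of $L$. So there is an isometry $J\colon H\to H'$ with $m\Ex|J\theta-\theta|^2\le\|L\|^2$. Using (\ref{two}) for the pair $\theta,J\theta$ in both orders we get
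\[
\bar u'\le2\bar u+\|L\|^2\le C\varepsilon,\qquad R'(x/2)\le R(x)+C\varepsilon\quad\mbox{for }x\in\er^n.
\]
Also $\bar u'\ge c\beta$, by Lemma \ref{L6}(i) and the minimality of $H$. With $a=a(Y)$, (\ref{b}) and (\ref{R}) yield
\[
R'\Big(\frac{Y+LY}{16ra}\Big)\le\phi_1:=\phi(Y)+C\varepsilon+\frac{m|b(Y)-LY|^2}{r^2a^2},\qquad \Ex a\phi_1\le C\varepsilon.
\]
On $\{a\le\tau\}$ convexity gives $R'((Y+LY)/(16r\tau))\le a\phi_1/\tau$. With (\ref{tail}) this proves the assertion for $Y+LY$ in place of $Y'$. The covariance of $Y+LY$ dominates that of $Y'$, so Anderson's theorem completes the proof.\hfill$\Box$

\begin{lem}\label{L9}
There is a constant $M$ such that, with $\psi(y)=R'(2My/w)$, all $y\perp H'$ satisfy
\[
\gamma_{H'}\{x\colon f(x+y)\le w\}\ge F_m(w)+\Delta_m(w)\big(c\bar u'-C\psi(y)\big).
\]
\end{lem}

{\bf Proof.} We drop the primes, and write $\psi=\psi(y)$, $\Delta=\Delta_m(w)$ and $z=y/w$. Let $M\ge4$. If $\psi>m$, the right side is negative for large $C$, by (\ref{chi2}). Otherwise $f(z)\le1/2$ by (\ref{R}). The left side is then $\Ex F_m(w\rho(\theta))$, where $\rho$ is the radial function of $\{x\in H\colon f(x+z)\le1\}$.

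Put $q=\eta(\theta,Mz)/M$. For $\tau\ge1/M$,
\[
f(\tau\theta+z)\le\frac{f(\theta+Mz)}M+\Big(\tau-\frac1M\Big)f(\theta)=\tau+\frac{q-(\tau-1/M)u}m.
\]
So always $\rho\ge1-2q_+/m$, and by (\ref{chi2}) $F_m(w\rho)\ge F_m(w)-2e\Delta q_+$. If $|q|\le1/4$, then moreover $\rho\ge1+x/m$ with $x=c_2\min\{u,1\}-q$, for any $c_2\in(0,1/4]$. Since $w^2\le m+1$, Taylor's formula gives
\[
F_m(w(1+x/m))\ge F_m(w)+\Delta(x-Cx^2)\quad\mbox{for }|x|\le1/2.
\]
Taking $c_2$ small, we get in all cases
\[
F_m(w\rho)\ge F_m(w)+\Delta\big(c\min\{u,1\}-q-C\min\{q^2,|q|\}\big).
\]

Now take expectations. Clearly $\Ex q\le\psi$. By Lemma \ref{L6}(ii), $M^2\Ex q^2\le4(\psi+\bar u)+(\psi+\bar u)^2$. Considering $\psi\le1$ and $\psi>1$ separately, we get
\[
\Ex\min\{q^2,|q|\}\le C\psi+C\bar u/M^2.
\]
The same lemma with $z=0$ gives $\Ex u^2\le C\bar u$. So $\Ex\min\{u,1\}\ge\bar u^2/\Ex(u+u^2)\ge c\bar u$. None of these constants depends on $M$, and it remains to take $M$ large.\hfill$\Box$

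\medskip

{\bf Proof of Proposition \ref{P} for $m\ge2$.} Let $Q=F_m(w)/\Delta_m(w)\ge1$. Measures are nonnegative, so Lemma \ref{L9} remains true with $\min\{\psi,Q\}$ in place of $\psi$. By Lemma \ref{L8} with $\tau=1/(64Mt)$,
\[
\Ex\min\{\psi(2Y'),1\}\le Ct\varepsilon.
\]
We claim that $\Ex\min\{\psi(Y'),Q\}\le Ct\varepsilon$. If $w^2\le m/2$, this is clear, since $Q=m/d_m(w)\le2$.

If $w^2>m/2$, then $\psi(y)\le C(1+|y|^2)$ by (\ref{R}). Let $S'=\{y\colon\psi(2y)\le1\}$ and $p=\Pr(Y'\notin S')\le Ct\varepsilon\le1/2$. Let $h$ be the distance to $S'$. By convexity $\psi\le C(1+h^2)$. The Gaussian Poincar\'e inequality gives $\Var h(Y')\le p$, and $(\Ex h(Y'))^2\le p\,\Ex h(Y')^2$. So $\Ex h(Y')^2\le2p$, and
\[
\Ex\psi(Y')\le\Ex\min\{\psi(2Y'),1\}+Cp\le Ct\varepsilon.
\]
This proves the claim. Integrating Lemma \ref{L9} over $y$ we obtain
\[
F(w)\ge F_m(w)+\Delta_m(w)\big(c\beta-Ct(\beta+\delta)\big),
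\]
which gives (a). If $F(r)>F_m(r)$, then $\delta=0$, and $\beta>0$ by (\ref{A0}). For small $t_0$ we get $F(w)>F_m(w)$, contrary to (\ref{hyp}). This gives (b).\hfill$\Box$

\section{Some applications}

The monotonicity of $\kappa$ already gives an estimate with explicit constants. It contains Conjecture 1 of \cite{LO2}.

\begin{Cor}
If $K$ is a symmetric convex set with inradius $w$ and $\gamma_n(K)\le1/2$, then
\[
\gamma_n(tK)\le2\big(te^{(1-t^2)/2}\big)^{w^2}\gamma_n(K)\quad\mbox{for }0<t\le1.
\]
\end{Cor}

{\bf Proof.} Dilating $K$ increases $w$ and, by the B-inequality, does not decrease $\gamma_n(tK)/\gamma_n(K)$. So we may assume $\gamma_n(K)=1/2$. The case $z=0$ in the proof of Lemma \ref{L3} shows that $\kappa(0)\ge w^2$. Hence $\Lambda(s)\le e^{-sw^2/2}$. Now use $F(tw)\le e^{\lambda t^2w^2/2}\Lambda(s)$ with $e^s=t^{-2}$.\hfill$\Box$

\medskip

Let $X$ be a nonzero centered Gaussian vector in a separable Banach space $B$. Let $M$ be the median of $\|X\|_B$, and let $\sigma^2$ be the supremum of $\Ex\varphi(X)^2$ over functionals of norm at most $1$. Denote by $M_k<\sqrt k$ the median of $\chi_k$.

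\begin{Cor}
If $M/\sigma>M_k$, then for $0\le t\le1$
\[
\Pr(\|X\|_B<tM)\le C\,\Pr(\chi_k\le tM_k),
\]
and one may take $C=1$ for $t\le t_0$.
\end{Cor}

{\bf Proof.} Write $X$ as an almost surely convergent series $\sum x_iZ_i$ with independent standard normal $Z_i$. Fix $M'\in(\sigma M_k,M)$. The set $K=\{\xi\in\er^n\colon\|\sum_{i\le n}\xi_ix_i\|_B\le M'\}$ contains $M_kB_2^n$, and $\gamma_n(K)\le1/2=F_k(M_k)$ for large $n$. By Anderson's theorem $\Pr(\|X\|_B\le tM')\le\gamma_n(tK)$. Apply Theorem \ref{T1} and let $M'\uparrow M$.\hfill$\Box$

\section{Counterexample for every measure above $1/2$}

We show that $1/2$ cannot be increased in Conjecture 1. As with the flying saucer of \cite{LO2}, extra dimensions serve to enlarge the inradius of a ball that has small Gaussian perimeter.

\begin{Prop}
Let $1/2<v<1$, and define $w_k$ by $F_k(w_k)=v$. For every large $k$ there are $t\in(0,1)$ and a symmetric convex body $K$, in some $\er^n$, with inradius $w_k$, measure $v$ and $\gamma_n(tK)>F_k(tw_k)$.
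\end{Prop}

{\bf Proof.} Let $\rho=\sqrt{j-1}$. The density of $\chi_j-\rho$ is proportional to $(1+x/\rho)^{\rho^2}e^{-\rho x-x^2/2}$. So it equals
\[
\pi^{-1/2}e^{-x^2}\Big(1+\frac{x^3}{3\rho}\Big)+O(\rho^{-2}),
\]
locally uniformly and in $L^1$. With $x_0=\Phi^{-1}(v)/\sqrt2>0$, integration gives $w_j-\rho=x_0+(1+x_0^2)/(6\rho)+O(\rho^{-2})$. Therefore
\[
F_j'(w_j)=\pi^{-1/2}e^{-x_0^2}\Big(1-\frac{x_0}{3\rho}+O(\rho^{-2})\Big).
\]
We may thus fix $j$ so that $F_j'(w_j)<F_k'(w_k)$ for all large $k$. For such $k>j$ put $w=w_k$ and
\[
K_N(b)=\Big\{(x,y)\in\er^j\times\er^N\colon\sqrt{1-b^2/N}\,|x|+\frac b{\sqrt N}|y|\le w\Big\}.
\]
This body has inradius $w$. By the law of large numbers, $\gamma_{j+N}(tK_N(b))\to F_j((tw-b)_+)$ locally uniformly in $b>0$. So there are $b_N\to w-w_j$ for which $K_N(b_N)$ has measure $v$, and then
\[
\gamma_{j+N}(tK_N(b_N))\to F_j(w_j-(1-t)w).
\]
Since $F_j'(w_j)<F_k'(w)$, the limit exceeds $F_k(tw)$ for $t<1$ close to $1$.\hfill$\Box$

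\end{document}
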